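\documentclass[11pt,a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}
\title{Axially Symmetric Willmore Minimizers with Prescribed Isoperimetric Ratio via the Tangent Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Metsch's theorem that, for every isoperimetric ratio, the Willmore energy attains its infimum among smoothly embedded spheres of revolution, and that this infimum stays below $8\pi$ and tends to $8\pi$ as the ratio tends to zero. The proof minimizes a first order functional of one real function on the line. The same method recovers the double sphere and the catenoidal neck that form in the limit.
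\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: 49Q10, 53A05, 34C37}
\footnotetext{Keywords: Willmore Energy, Isoperimetric Ratio, Surfaces of Revolution, Sine-Gordon Energy}}

\section{Introduction}
Let $f:\Sp^2\to\R^3$ be a smooth embedding with area $A[f]$, enclosed volume $V[f]$ and mean curvature $H=k_1+k_2$. Its isoperimetric ratio and its Willmore energy are
$$\I[f]:=6\sqrt\pi\,\frac{V[f]}{A[f]^{3/2}}\in(0,1]\qquad\text{and}\qquad \W[f]:=\frac14\int_{\Sp^2}H^2\,d\mu.$$
Minimizing $\W$ at fixed $\I$ is the simplest case of the membrane models of Canham \cite{canham} and Helfrich \cite{helfrich}. Schygulla \cite{schygulla} solved this problem for spheres without symmetry. Here we consider the class $\mathcal S_\sigma$ of smooth embeddings with $\I[f]=\sigma$ that commute with all rotations about the $x_3$-axis, and we write $\beta(\sigma):=\inf_{\mathcal S_\sigma}\W$. Our purpose is to give an elementary proof of the following theorem of Metsch \cite{metsch}.

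\begin{theorem}\label{main}
Let $\sigma\in(0,1]$. The infimum $\beta(\sigma)$ is attained in $\mathcal S_\sigma$ and is smaller than $8\pi$. Furthermore, $\lim_{\sigma\to0^+}\beta(\sigma)=8\pi$.
\end{theorem}

The proof in \cite{metsch} uses a compactness theory for weak profile curves based on \cite{choksi}. It obtains the bound $8\pi$ from the convergence theorem for the Willmore flow \cite{removability}. Smoothness comes from a fourth order equation, whose solutions may have a singularity $r^2\ln r$ at the axis that is first isolated, following \cite{chenli}, and then removed.

We take as our unknown the tangent angle $\theta$ of the profile curve, as a function of a conformal parameter $t\in\R$. Then
\begin{equation}\label{sg}
\W=2\pi+\frac\pi2\int_\R\big(\theta'^2+\sin^2\theta\big)\,dt,
\end{equation}
and the proof has three steps. First, below $8\pi$ the distance from the axis decays uniformly like $e^{-|t|}$, so compactness follows from the Arzel\`a--Ascoli theorem. Second, we minimize under the relaxed constraint $|\I|\le\sigma$. The only free critical points of \eqref{sg} are round spheres, so a minimizer has $|\I|=\sigma$. Thus one explicit surface with $\W<8\pi$ and small $\I$ can replace the flow. Third, the Euler--Lagrange equation for $\theta$ shows directly that $H'$ is integrable. Hence $H$ is continuous at the poles, and no logarithm ever appears.\\

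The method also yields the two asymptotic results of \cite{metsch}. By a \emph{normalized minimizer} we mean the constant speed profile curve $\gamma=(\gamma_1,\gamma_2):[0,1]\to[0,\infty)\times\R$ of a minimizer with area $1$, positioned so that $\gamma(0)=0$ and $\int_0^1\gamma_2\ge0$. Put $R:=(8\pi)^{-1/2}$ and $L_*:=2\pi R=\sqrt{\pi/2}$.

\begin{theorem}[Double Sphere]\label{double}
Let $\gamma^{(n)}$ be normalized minimizers for ratios $\sigma_n\to0^+$. Then $\gamma^{(n)}$ tends to
$$\kappa(u):=R\,\big(|\sin 2\pi u|,\ 1-\cos2\pi u\big)$$
in $W^{1,2}((0,1))$ and in $C^\infty_{\loc}([0,1]\setminus\{\frac12\})$.
\end{theorem}

\begin{theorem}[Catenoidal Neck]\label{neck}
In the setting of Theorem \ref{double}, the following holds for large $n$.
\begin{enumerate}[(1)]
\item The minimum $\epsilon_n$ of $\gamma^{(n)}_1$ over $[\frac18,\frac78]$ is attained at only one point $\tau_n$.
\item $\dot\gamma_1^{(n)}$ is negative on $[\tau_n-\frac18,\tau_n)$ and positive on $(\tau_n,\tau_n+\frac18]$.
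\item $\epsilon_n\to0^+$ and $\tau_n\to\frac12$.
\item Replacing $\gamma^{(n)}(u)$ by $\gamma^{(n)}(1-u)-\gamma^{(n)}(1)$ where necessary, we have $\dot\gamma_2^{(n)}(\tau_n)<0$ and
$$\epsilon_n^{-1}\Big(\gamma^{(n)}(\tau_n+\epsilon_nv)-\big(0,\gamma_2^{(n)}(\tau_n)\big)\Big)\to\Big(\sqrt{1+L_*^2v^2},\,-\operatorname{asinh}(L_*v)\Big)\quad\text{in }C^\infty_{\loc}(\R).$$
\end{enumerate}
\end{theorem}

For minimizers without symmetry, the double sphere was found by Schygulla \cite{schygulla} and the neck by Kuwert and Li \cite{kuwertli}. Rupp \cite{rupp} constructs constrained critical points by a gradient flow.\\

Several of our ingredients are known. The parameter $t$ is arc length in the hyperbolic half plane, as in Langer and Singer \cite{langersinger}. The sine-Gordon form \eqref{sg} and its completion of the square appear in Benoit, von Hauff and Saxena \cite{benoit}. Castro-Villarreal and Guven \cite{castro} derive the equation for $\theta$ and its first integral in the absence of area and volume constraints, and they note that its only regular spherical solution is round. For first integrals of the constrained equation, see \cite{zhengliu,tu}. Spheres joined by catenoids are standard comparison surfaces (see e.g.\ \cite{muellerroeger}), and the idea of making $\I$ small by an inversion is Schygulla's. The averaging operator that we use at the poles also occurs in \cite{metsch}. What we add is the existence and regularity argument in the variable $\theta$.\\

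Section \ref{prelim} sets up the variable $\theta$ and states the two classical facts that we quote. Sections \ref{direct} and \ref{regularity} prove Theorem \ref{main}. Theorems \ref{double} and \ref{neck} are proved in Sections \ref{doublesec} and \ref{necksec}, which are not needed for Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\paragraph{Profile Curves}\ \\
Let $\mathcal P$ be the set of constant speed curves $\gamma\in C^1([0,1],\R^2)\cap W^{2,2}_{\loc}((0,1),\R^2)$ such that $\gamma_1(0)=\gamma_1(1)=0$, $\gamma_1>0$ on $(0,1)$, and the surface obtained by rotating $\gamma$ has $\int(k_1^2+k_2^2)\,d\mu<\infty$. The image of every $f\in\mathcal S_\sigma$ is generated by such a curve.

Given $\gamma\in\mathcal P$ with arc length $s\in[0,L]$, define a new parameter by $dt=ds/\gamma_1$. Since $\gamma_1\le\min\{s,L-s\}$, it runs through all of $\R$. Write $\gamma=(r(t),z(t))$, and let $\theta(t)$ be a continuous angle between the tangent and the $r$-axis. With a prime denoting $d/dt$,
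\begin{equation}\label{curve}
r'=r\cos\theta,\qquad z'=r\sin\theta,\qquad k_1=\frac{\theta'}r,\qquad k_2=\frac{\sin\theta}r,\qquad d\mu=2\pi r^2\,dt.
\end{equation}
Therefore $\theta$ belongs to the following class. Integrals without limits are taken over $\R$.

\begin{definition}[Admissible Angles]
$X$ is the set of all $\theta\in W^{1,2}_{\loc}(\R)$ for which
$$E[\theta]:=\int(\theta'^2+\sin^2\theta)\,dt<\infty\qquad\text{and}\qquad t\mapsto\exp\int_0^t\cos\theta\quad\text{is bounded.}$$
\end{definition}

Conversely, for $\theta\in X$ the first two equations in \eqref{curve} define a curve with $r>0$, and thus a surface of revolution $\Sigma_\theta$, up to scaling and vertical translation. Since $\sin\theta\in W^{1,2}(\R)$, we have $\sin\theta\to0$ at both ends of $\R$. As $r$ is bounded, it follows that
\begin{equation}\label{ends}
\cos\theta(t)\to\mp1\qquad\text{as }t\to\pm\infty.
\end{equation}

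\begin{lemma}[Decay]\label{decay}
Let $\theta\in X$, $\delta>0$ and $t_1<t_2$, and put $K:=e^{E[\theta]/\delta}$.
\begin{enumerate}[(1)]
\item If $\cos\theta\le1-\delta$ on $[t_1,t_2]$, then $1\le e^{t_2-t_1}\,r(t_2)/r(t_1)\le K$.
\item If $\cos\theta\ge-1+\delta$ on $[t_1,t_2]$, then $1\le e^{t_2-t_1}\,r(t_1)/r(t_2)\le K$.
\end{enumerate}
In particular, by \eqref{ends}, $e^{|t|}r(t)$ lies between two positive constants.
\end{lemma}
\begin{proof}
The logarithms of the two quantities are $\int_{t_1}^{t_2}(1\pm\cos\theta)\,dt$. In the respective case we have $0\le1\pm\cos\theta=\sin^2\theta/(1\mp\cos\theta)\le\delta^{-1}\sin^2\theta$.
\end{proof}

\paragraph{Functionals}\ \\
By \eqref{ends} we have $\int\theta'\sin\theta\,dt=2$. Hence
\begin{equation}\label{W}
\W[\theta]=\frac\pi2\int(\theta'+\sin\theta)^2dt=2\pi+\frac\pi2E[\theta]=4\pi+\frac\pi2\int(\theta'-\sin\theta)^2dt.
\end{equation}
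So $\W\ge4\pi$, and $\W\le8\pi$ means $E\le12$. The area, the signed volume and the signed isoperimetric ratio are
$$A=2\pi\int r^2\,dt,\qquad V=\pi\int r^3\sin\theta\,dt,\qquad\I[\theta]=6\sqrt\pi\,VA^{-3/2}.$$
If $(r,z)$ is injective on $\R$, we can close it to a Jordan curve by a (possibly trivial) segment of the axis. Green's theorem then shows that $|V|$ is the enclosed volume, so that $V\neq0$.

If $\theta\in X$ satisfies $\theta'=\sin\theta$, then after a shift of $t$ we have $\cos\theta=-\tanh t$ and $\sin\theta=\pm\sech t$. In this case $\Sigma_\theta$ is a round sphere, with $\W=4\pi$ and $|\I|=1$.

\paragraph{Two Classical Facts}\ \\
Besides standard analysis, we use only the following results.
\begin{itemize}
\item \emph{Li--Yau inequality} \cite[Theorem 6]{liyau}. A smooth immersion $f:\Sp^2\to\R^3$ with $\W[f]<8\pi$ is an embedding.
\item \emph{Conformal invariance} \cite{white}. On a smooth piece of surface, the form $(k_1-k_2)^2d\mu$ is pointwise invariant under inversions whose center does not lie on the piece.
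\end{itemize}

\section{The Direct Method}\label{direct}
For $\sigma\in[0,1)$ we consider the relaxed problem
$$\tilde\beta(\sigma):=\inf\{\W[\theta]\ |\ \theta\in X,\ |\I[\theta]|\le\sigma\}.$$
By Section \ref{prelim}, $\tilde\beta(\sigma)\le\beta(\sigma)$ for $\sigma\in(0,1)$.

\subsection{Compactness}
\begin{lemma}[Compactness]\label{compact}
Let $(\theta_n)\subset X$ satisfy $\W[\theta_n]\le8\pi-4\pi\delta$ for some $\delta\in(0,1)$. Then there is $\theta\in X$ such that, along a subsequence, $\I[\theta_n]\to\I[\theta]$ and $\W[\theta]\le\liminf\W[\theta_n]$.
\end{lemma}
\begin{proof}
We use the last expression in \eqref{W} and the inequality $(\theta_n'-\sin\theta_n)^2\ge-4\theta_n'\sin\theta_n=4(\cos\theta_n)'$. They give
$$\cos\theta_n(t_2)-\cos\theta_n(t_1)\le\frac{\W[\theta_n]-4\pi}{2\pi}\le2-2\delta\qquad\text{for all }t_1<t_2.$$
Shift $t$ so that $0$ is the first time at which $\cos\theta_n=-1+\delta$. Then $\cos\theta_n\ge-1+\delta$ on $(-\infty,0]$, and the last inequality gives $\cos\theta_n\le1-\delta$ on $[0,\infty)$. If we scale to $r_n(0)=1$, Lemma \ref{decay} yields
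\begin{equation}\label{dominate}
r_n(t)\le e^{12/\delta}e^{-|t|}\qquad\text{for all }t\in\R.
\end{equation}
We may assume $\theta_n(0)\in[0,2\pi]$. As $\int\theta_n'^2\le12$, a subsequence converges locally uniformly to some $\theta$, with $\theta_n'\rightharpoonup\theta'$ in $L^2(\R)$. Weak lower semicontinuity and Fatou's lemma give $E[\theta]\le\liminf E[\theta_n]$. Moreover, $r_n\to r:=\exp\int_0^t\cos\theta$ pointwise. By \eqref{dominate}, $r$ is bounded, so $\theta\in X$, and area and volume converge by dominated convergence.
\end{proof}

\subsection{A Comparison Surface}
\begin{lemma}\label{comparison}
$\tilde\beta(\sigma)<8\pi$ for all $\sigma\in(0,1)$.
\end{lemma}
\begin{proof}
For $T>0$ put $a:=\sech^2T$ and $c:=aT+\tanh T$. Let $D_T$ be the dumbbell obtained by rotating the graph
$$r=\begin{cases}a\cosh(z/a)&\text{for }|z|\le aT,\\ \sqrt{1-(|z|-c)^2}&\text{for }aT\le|z|\le c+1.\end{cases}$$
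At $z=aT$ both branches have value $\sech T$ and slope $\sinh T$, so $D_T$ is $C^1$ and piecewise smooth. It consists of a piece of a catenoid, where $H=0$, and of two caps of unit spheres, each of area $2\pi(1+\tanh T)$. Therefore
$$\W[D_T]=4\pi(1+\tanh T)<8\pi.$$

Fix $\eta\in(0,1)$. The point $p:=-\eta e_3$ lies inside $D_T$, and we put $J(x):=(x-p)/|x-p|^2$. Both $D_T$ and $J(D_T)$ have injective profile curves in $\mathcal P$. The last expression in \eqref{W} equals $4\pi+\frac14\int(k_1-k_2)^2d\mu$, so conformal invariance gives $\W[J(D_T)]=\W[D_T]<8\pi$.

Now let $T\to\infty$. The neck shrinks to the origin, and its area is at most $4\pi aT\to0$. The caps converge to the unit spheres $S_\pm$ centered at $\pm e_3$, which avoid $p$. The area of $J(D_T)$ is $\int_{D_T}|x-p|^{-4}d\mu$, and its enclosed volume is the integral of $|x-p|^{-6}$ over the exterior of $D_T$. These converge to the total area of the spheres $J(S_\pm)$ and to the volume between them. From the images of $0$ and $\pm2e_3$ we see that these spheres are nested, with radii $R_\pm=1/(\eta(2\pm\eta))$. Hence
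$$\lim_{T\to\infty}|\I[J(D_T)]|=\frac{R_-^3-R_+^3}{(R_-^2+R_+^2)^{3/2}}.$$
Since $R_+/R_-\to1$ as $\eta\to0$, this limit is less than $\sigma$ for small $\eta$.
\end{proof}

\section{Regularity of Minimizers}\label{regularity}
\subsection{Euler--Lagrange Equation}
For $\theta\in X$ we define $q:=3V/A$ and
\begin{equation}\label{MG}
M(t):=\int_{-\infty}^t\big(3r^3\sin\theta-2qr^2\big),\qquad G:=r^3\cos\theta+M\sin\theta,\qquad F:=r^3\sin\theta-M\cos\theta.
\end{equation}
The choice of $q$ makes $M$ vanish at $+\infty$ as well as at $-\infty$. Lemma \ref{decay} therefore gives
\begin{equation}\label{small}
|M|+|G|+|F|\le Cr^2.
\end{equation}
Differentiating \eqref{MG}, we find
\begin{equation}\label{FG}
F'=q(r^2)'+\theta'G\qquad\text{and}\qquad G'=3r^3-2qr^2\sin\theta-\theta'F.
\end{equation}

Let $\phi\in C_0^\infty(\R)$. Then $\theta+\epsilon\phi\in X$. Keeping $r(0)$ fixed, this variation multiplies $r$ by a factor that is smooth in $\epsilon$, with bounds uniform in $t$. So we may differentiate under the integrals, and $\delta r=-r\Psi$ with the bounded function $\Psi(t):=\int_0^t\phi\sin\theta$. This gives
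$$\delta V-\frac{3V}{2A}\,\delta A=\pi\int\big(r^3\phi\cos\theta-M'\Psi\big)\,dt=\pi\int G\phi\,dt,$$
and consequently
\begin{equation}\label{variations}
\delta\I[\theta]\phi=6\Big(\frac\pi A\Big)^{3/2}\int G\phi\,dt,\qquad\delta\W[\theta]\phi=\pi\int\big(\theta'\phi'+\phi\sin\theta\cos\theta\big)\,dt.
\end{equation}

\begin{lemma}[Euler--Lagrange Equation]\label{ELlemma}
Let $\sigma\in[0,1)$, and let $\theta$ be a minimizer for $\tilde\beta(\sigma)$. Then there is $\Lambda\in\R$ such that, in the sense of distributions,
\begin{equation}\label{EL}
\theta''=\sin\theta\cos\theta+\Lambda G.
\end{equation}
If $|\I[\theta]|<\sigma$, this holds with $\Lambda=0$.
\end{lemma}
\begin{proof}
Suppose that $G\equiv0$. Then \eqref{small} and \eqref{FG} give $F=qr^2$. Since $r^3=G\cos\theta+F\sin\theta$, we get $r=q\sin\theta$, and in particular $q\ne0$. The second equation in \eqref{FG} now reads $0=qr^2(\sin\theta-\theta')$. So $\Sigma_\theta$ is a round sphere, which contradicts $\sigma<1$.

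Thus we can fix $\psi\in C_0^\infty(\R)$ with $\delta\I[\theta]\psi\neq0$. The function $\theta$ minimizes $\W$ on its level set of $\I$. Lagrange's multiplier rule for the two-parameter families $\theta+\epsilon_1\phi+\epsilon_2\psi$ and \eqref{variations} give \eqref{EL}. If $|\I[\theta]|<\sigma$, then all small variations are admissible, so $\delta\W[\theta]=0$.
\end{proof}

\subsection{Smoothness up to the Axis}
\begin{lemma}[Regularity]\label{smooth}
Let $\theta\in X$ solve \eqref{EL}. Then $\theta$ is smooth, and $\Sigma_\theta$ is parameterized by a smooth immersion $f:\Sp^2\to\R^3$ that commutes with the rotations about the axis. If $\Lambda=0$, then $\Sigma_\theta$ is a round sphere.
\end{lemma}
\begin{proof}
If $\theta\in C^j$, then $G\in C^j$ and hence $\theta\in C^{j+2}$. So $\theta$ is smooth. For the mean curvature $H=(\theta'+\sin\theta)/r$, Equations \eqref{EL} and \eqref{curve} give
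\begin{equation}\label{H}
H'=\Lambda\frac Gr\qquad\text{and}\qquad(r\sin\theta)'=\frac H2\,(r^2)'.
\end{equation}
If $\Lambda=0$, then $H$ is constant, and integration gives $2\sin\theta=rH=\theta'+\sin\theta$. So $\Sigma_\theta$ is round. In general, \eqref{small} gives $|H'|\le Cr$, which is integrable. Thus $H$ has finite limits at $\pm\infty$.

Consider a half line, at either end of $\R$, on which $|\cos\theta|\ge\frac12$. There we use $y:=r^2\in(0,y_0]$ as the variable, so that $y'=2y\cos\theta$. We write $\langle g\rangle(y):=\int_0^1g(\lambda y)\,d\lambda$ for the mean of $g$ over $[0,y]$. This operation maps $C^j([0,y_0])$ to itself with norm at most $1$. Since $r\sin\theta=yk_2$ and $M$ vanish at $y=0$, Equations \eqref{H} and \eqref{MG} become
\begin{equation}\label{loop}
k_2=\frac{\langle H\rangle}2,\quad\ \cos\theta=\pm\sqrt{1-yk_2^2},\quad\ \frac My=\Big\langle\frac{3yk_2-2q}{2\cos\theta}\Big\rangle,\quad\ \frac{dH}{dy}=\frac\Lambda2\Big(1+\frac My\,\frac{k_2}{\cos\theta}\Big).
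\end{equation}
Read from left to right, these show that $H\in C^j([0,y_0])$ implies $H\in C^{j+1}([0,y_0])$. We already know that $H\in C^0([0,y_0])$. So all quantities in \eqref{loop} are smooth on $[0,y_0]$, and so is $z$, because $dz/dy=k_2/(2\cos\theta)$. Near each pole, the surface is therefore the graph of the smooth function $z(x_1^2+x_2^2)$.

Finally, choose a diffeomorphism $t:(0,\pi)\to\R$ with $r(t(\alpha))=\sin\alpha$ near both endpoints. For $\omega\in\Sp^1$ put $f(\omega\sin\alpha,-\cos\alpha):=\big(r(t(\alpha))\,\omega,\ z(t(\alpha))\big)$. Near the poles this is the graph parameterization, so $f$ extends to a smooth immersion of $\Sp^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\sigma\in[0,1)$, and suppose that $\tilde\beta(\sigma)<8\pi$. By Lemma \ref{compact}, the infimum $\tilde\beta(\sigma)$ is attained. Let $\theta$ be any minimizer. By Lemmas \ref{ELlemma} and \ref{smooth}, $\Sigma_\theta$ is a smoothly immersed sphere, and by the Li--Yau inequality it is embedded. If $|\I[\theta]|<\sigma$, the same two lemmas would make $\Sigma_\theta$ round, which is impossible as $\sigma<1$. Hence $|\I[\theta]|=\sigma$.

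For $\sigma\in(0,1)$, Lemma \ref{comparison} shows that this argument applies. It produces $f\in\mathcal S_\sigma$ with $\W[f]=\tilde\beta(\sigma)\le\beta(\sigma)$, and so $\W[f]=\beta(\sigma)=\tilde\beta(\sigma)<8\pi$. For $\sigma=1$, the round sphere is a minimizer by \eqref{W}.

For $\sigma=0$, the argument would produce an embedded sphere of volume zero. Therefore $\tilde\beta(0)\ge8\pi$. Now suppose that $\beta(\sigma_n)\le8\pi-4\pi\delta$ for some $\delta\in(0,1)$ and $\sigma_n\to0^+$. Applying Lemma \ref{compact} to the minimizers, we obtain $\theta\in X$ with $\I[\theta]=0$ and $\W[\theta]<8\pi$, a contradiction. Thus $\beta(\sigma)\to8\pi$ as $\sigma\to0^+$.\qed\\

The proof also shows that $\beta$ is strictly decreasing, and that every minimizer in the larger class $\mathcal P$ is smooth and embedded.

\section{The Double Sphere}\label{doublesec}
Let $\gamma^{(n)}$ be as in Theorem \ref{double}, let $L_n$ be its length, and attach the index $n$ to the quantities of the previous sections. Each $\theta_n$ is a minimizer for $\tilde\beta(\sigma_n)$, so it solves \eqref{EL} and has $E[\theta_n]<12$. It suffices to verify Theorems \ref{double} and \ref{neck} along a subsequence of any given subsequence, so we pass to subsequences freely. Constants $C$ do not depend on $n$.

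Since $A=1$, we have $\int r_n^2=\frac1{2\pi}$. Integrating $r_n^2\cos^2\theta_n=\frac12(r_n^2)'\cos\theta_n$ by parts, we get
$$\max r_n^2\le\int|r_nr_n'|\le\int r_n^2=\int r_n^2\Big(\sin^2\theta_n+\frac12\theta_n'\sin\theta_n\Big)\le15\max r_n^2.$$
So $\max r_n$ is bounded above and away from zero. Also $q_n\to0$, and $M_n$, $F_n$, $G_n$ are uniformly bounded. Multiplying \eqref{EL} by $2\theta_n'$ and using \eqref{FG}, we obtain the first integral
\begin{equation}\label{integral}
\theta_n'^2-\sin^2\theta_n=2\Lambda_n(F_n-q_nr_n^2).
\end{equation}
There is no integration constant, because both sides are integrable.

\begin{lemma}\label{multiplier}
$\Lambda_n\to0$.
\end{lemma}
\begin{proof}
Suppose that $\inf|\Lambda_n|>0$. Shift $t$ so that $r_n$ is maximal at $0$, and assume $\theta_n(0)\in[0,2\pi]$. Along a subsequence, $(\theta_n,r_n,M_n)$ converges locally uniformly to some $(\theta,r,M)$. Here $r$ is positive and bounded, $\theta\in X$, $\W[\theta]\le8\pi$ and $M'=3r^3\sin\theta$. Let $F$ and $G$ be the limits of $F_n$ and $G_n$. Since $\cos\theta(0)=0$, we have $F(0)\neq0$. By \eqref{integral},
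$$|\Lambda_n|\int|F_n-q_nr_n^2|\,dt\le6.$$
Fatou's lemma shows that $\Lambda_n$ is bounded, say $\Lambda_n\to\Lambda\neq0$, and that $F\in L^1(\R)$. The limits $M(\pm\infty)$ exist and $F(t)\to\pm M(\pm\infty)$ as $t\to\pm\infty$, so both limits vanish. Thus $V[\theta]=0$, and $M$ is the function \eqref{MG} belonging to $\theta$, with $q=0$. Equation \eqref{EL} passes to the limit, so $\Sigma_\theta$ is a smoothly immersed sphere by Lemma \ref{smooth}.

As $V=0$, the curve $(r,z)$ takes the same value at two times $t_1<t_2$. As $q=0$, we have $M=O(r^3)$, and hence $G>0$ near $-\infty$. So there is $\phi\in C_0^\infty((-\infty,t_1))$ with $\delta\W[\theta]\phi=-\pi\Lambda\int G\phi<0$. On each of the two half lines outside an interval containing the support of $\phi$, the variation $\theta+\epsilon\phi$ only scales and translates the profile curve. The varied surface is therefore smoothly immersed and keeps the self-intersection. For small $\epsilon>0$ its energy is below $8\pi$, which contradicts the Li--Yau inequality.
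\end{proof}

\begin{lemma}[Sphere, Neck, Sphere]\label{three}
For large $n$, the function $\cos\theta_n$ has exactly three zeros $t_n^1<t_n^0<t_n^2$. They are simple and correspond to parameters $u\in[0,1]$ that tend to $\frac14,\frac12,\frac34$. Moreover, $L_n\to L_*$ and $r_n(t_n^0)\to0$. Along a subsequence there are signs $\nu_0,\nu_1$ such that, in $C^\infty_{\loc}(\R)$,
\begin{align}
(r_n,z_n)(t_n^1+t)&\to R\,\big(\sech t,\ \nu_1(1+\tanh t)\big),\label{s1}\\
(r_n,z_n)(t_n^2+t)&\to R\,\big(\sech t,\ \nu_1(1-\tanh t)\big),\label{s2}\\
r_n(t_n^0)^{-1}\big(r_n(t_n^0+t),\ z_n(t_n^0+t)-z_n(t_n^0)\big)&\to(\cosh t,\ \nu_0t).\label{cat}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{multiplier}, the right hand side of \eqref{integral} tends to zero uniformly. In particular $\theta_n'$ is bounded, and differentiating \eqref{EL} bounds all higher derivatives of $\theta_n$. Let $t_n$ be a zero of $\cos\theta_n$. Along a subsequence and modulo $2\pi$, the functions $\theta_n(t_n+\cdot)$ converge in $C^\infty_{\loc}$ to a solution of $\theta''=\sin\theta\cos\theta$ with $\cos\theta(0)=0$ and $|\theta'(0)|=1$. Hence, for some sign $\nu$,
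\begin{equation}\label{kink}
\sin\theta=\nu\sech t,\qquad\cos\theta=\mp\tanh t,\qquad\frac{r_n(t_n+t)}{r_n(t_n)}\to(\cosh t)^{\mp1}.
\end{equation}
So for large $n$ the zeros of $\cos\theta_n$ are simple, and their mutual distances tend to infinity. Each limit \eqref{kink} has $E=4$, while $E[\theta_n]<12$, so there are at most three zeros. By \eqref{ends}, $r_n$ has either a single maximum $t_n^1$, or two maxima $t_n^1,t_n^2$ separated by a minimum $t_n^0$.

Cut $\R$ at the minimum, if there is one. On the piece containing $t_n^i$, Lemma \ref{decay} with $\delta=1$ gives $r_n(t)\le Ce^{-|t-t_n^i|}$. We may assume that $r_n(t_n^i)\to R_i\ge0$, and that \eqref{kink} holds at $t_n^i$ with $\nu=\nu_i$. By dominated convergence, the area, signed volume and length of this piece tend to $4\pi R_i^2$, $\frac{4\pi}3\nu_iR_i^3$ and $\pi R_i$. Therefore
$$4\pi\sum_iR_i^2=1\qquad\text{and}\qquad\sum_i\nu_iR_i^3=0.$$
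So there are two maxima, with $R_1=R_2=R$ and $\nu_2=-\nu_1$. The remaining claims follow from \eqref{kink}, the exponential bound and integration of $z_n'=r_n\sin\theta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{double}]
The parameter of $\gamma^{(n)}$ is $u=L_n^{-1}\int_{-\infty}^tr_n$. Near $t_n^1$ and $t_n^2$, these changes of parameter converge smoothly to functions with positive derivative. So \eqref{s1} and \eqref{s2} give $\gamma^{(n)}\to(\kappa_1,\nu_1\kappa_2)$ in $C^\infty_{\loc}((0,1)\setminus\{\frac12\})$. Since $|\dot\gamma^{(n)}|=L_n$ is bounded, the convergence also holds in $W^{1,2}$. The normalization $\int_0^1\gamma_2^{(n)}\ge0$ forces $\nu_1=1$.

It remains to bound all derivatives of $\gamma^{(n)}$ near $u=0$; the argument near $u=1$ is the same. On $(-\infty,t_n^1]$, Lemma \ref{decay} with $\delta=1$ gives $|M_n|\le Cr_n^2$. Hence $|H_n'|\le C|\Lambda_n|r_n$ by \eqref{H}. As $H_n(t_n^1)\to2/R$, it follows that $H_n\to2/R$ uniformly on this half line. Then $k_{2,n}=\frac12\langle H_n\rangle\to1/R$ uniformly as well, so $\cos\theta_n\ge\frac12$ for $y\le y_0:=R^2/2$ and large $n$. The induction \eqref{loop} now bounds $k_{2,n}$ in every $C^j([0,y_0])$, uniformly in $n$. On a fixed interval $[0,u_0]$, the curve $\gamma=\gamma^{(n)}$ solves
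$$\dot\gamma_1=L_n\sqrt{1-\gamma_1^2\,k_{2,n}(\gamma_1^2)^2},\qquad\dot\gamma_2=L_n\gamma_1\,k_{2,n}(\gamma_1^2),$$
and the square root is at least $\frac12$. This gives the required bounds.
\end{proof}

\section{The Catenoidal Neck}\label{necksec}
\begin{proof}[Proof of Theorem \ref{neck}]
By Lemma \ref{three}, $\gamma_1^{(n)}$ has exactly three critical points. Two are maxima and tend to $\frac14$ and $\frac34$. The third is a minimum $\tau_n\to\frac12$, with value $r_n(t_n^0)\to0$. Since $\gamma_1^{(n)}(\frac18)$ and $\gamma_1^{(n)}(\frac78)$ tend to $R/\sqrt2>0$, statements (1)--(3) follow.

Reversing the curve as in (4) changes the sign of $\dot\gamma_2^{(n)}$ at the neck, where this derivative equals $\pm L_n$. The reversed curves also converge to $\kappa$, so they are normalized minimizers for large $n$. We may thus assume that $\nu_0=-1$ in \eqref{cat}. The parameter $v=(u-\tau_n)/\epsilon_n$ satisfies
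$$L_nv=\epsilon_n^{-1}\int_0^tr_n(t_n^0+\xi)\,d\xi\to\sinh t\qquad\text{in }C^\infty_{\loc}(\R).$$
Substituting $t=\operatorname{asinh}(L_*v)$ into $(\cosh t,-t)$ gives (4).
\end{proof}

\begin{thebibliography}{99}

\bibitem{benoit}
J.~Benoit, E.~von Hauff and A.~Saxena.
\newblock Self-dual bending theory for vesicles.
\newblock {\em Nonlinearity}, 17:57--66, 2004.

\bibitem{canham}
P.~B. Canham.
\newblock The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell.
\newblock {\em J. Theoret. Biol.}, 26:61--81, 1970.

\bibitem{castro}
P.~Castro-Villarreal and J.~Guven.
\newblock Axially symmetric membranes with polar tethers.
\newblock {\em J. Phys. A}, 40, 2007. arXiv:cond-mat/0608230.

\bibitem{chenli}
J.~Chen and Y.~Li.
\newblock Radially symmetric solutions to the graphic Willmore surface equation.
\newblock {\em J. Geom. Anal.}, 27:671--688, 2017.

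\bibitem{choksi}
R.~Choksi and M.~Veneroni.
\newblock Global minimizers for the doubly-constrained Helfrich energy: the axisymmetric case.
\newblock {\em Calc. Var. Partial Differential Equations}, 48:337--366, 2013.

\bibitem{helfrich}
W.~Helfrich.
\newblock Elastic properties of lipid bilayers: theory and possible experiments.
\newblock {\em Z. Naturforsch. C}, 28:693--703, 1973.

\bibitem{kuwertli}
E.~Kuwert and Y.~Li.
\newblock Asymptotics of Willmore minimizers with prescribed small isoperimetric ratio.
\newblock {\em SIAM J. Math. Anal.}, 50:4407--4425, 2018.

\bibitem{removability}
E.~Kuwert and R.~Sch\"atzle.
\newblock Removability of point singularities of Willmore surfaces.
\newblock {\em Ann. of Math.}, 160:315--357, 2004.

\bibitem{langersinger}
J.~Langer and D.~Singer.
\newblock Curves in the hyperbolic plane and mean curvature of tori in 3-space.
\newblock {\em Bull. London Math. Soc.}, 16:531--534, 1984.

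\bibitem{liyau}
P.~Li and S.-T. Yau.
\newblock A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces.
\newblock {\em Invent. Math.}, 69:269--291, 1982.

\bibitem{metsch}
J.-H. Metsch.
\newblock Axially symmetric Willmore minimizers with prescribed isoperimetric ratio.
\newblock arXiv:2303.15775, 2023.

\bibitem{muellerroeger}
S.~M\"uller and M.~R\"oger.
\newblock Confined structures of least bending energy.
\newblock {\em J. Differential Geom.}, 97:109--139, 2014.

\bibitem{rupp}
F.~Rupp.
\newblock The Willmore flow with prescribed isoperimetric ratio.
\newblock {\em Comm. Partial Differential Equations}, 49:148--184, 2024.

\bibitem{schygulla}
J.~Schygulla.
\newblock Willmore minimizers with prescribed isoperimetric ratio.
\newblock {\em Arch. Ration. Mech. Anal.}, 203:901--941, 2012.

\bibitem{tu}
Z.~C. Tu.
\newblock Axisymmetric membrane shapes in the Willmore and Helfrich models: first integrals and a hyperbolic formulation.
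\newblock arXiv:2606.01001, 2026.

\bibitem{white}
J.~H. White.
\newblock A global invariant of conformal mappings in space.
\newblock {\em Proc. Amer. Math. Soc.}, 38:162--164, 1973.

\bibitem{zhengliu}
W.-M. Zheng and J.~Liu.
\newblock Helfrich shape equation for axisymmetric vesicles as a first integral.
\newblock {\em Phys. Rev. E}, 48:2856--2860, 1993.

\end{thebibliography}
\end{document}
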